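\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[]{The optimal score in card guessing for decks of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shuffled deck contains $n$ types of cards, $m$ of each. A player guesses the cards one at a time and sees each card after the guess. We determine the expected number $S_{n,m}$ of correct guesses under optimal play up to an absolute additive constant, for all $n\geq2$ and $m\geq1$. The leading terms are
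$$ m+\frac{M_n^2}{2}H_m+m\,\Psi\left(\frac{M_n^2}{2m}\right),$$
where $M_n$ is the expected maximum of $n$ standard normal variables, $H_m$ is the harmonic number and $\Psi$ is an explicit function that describes the phase transition at $m\asymp\ln n$. This sharpens first-order results of Ottolini \& Steinerberger and of Dey \& Manthripragada. We also prove that the total variation distance between the score and the Poisson law with the same mean is of exact order $1/\ln n$, uniformly in $m$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The game}
Take $m$ copies of each of $n$ different cards and shuffle them uniformly. A player names a type, the top card is turned over and removed, and this is repeated until no card is left. The score is the number of cards named correctly. With $m=n=5$ this is the Zener test for extrasensory perception \cite{D78}. With $n=2$ it measures selection bias in clinical trials \cite{BH57}.

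Diaconis \& Graham \cite{DG81} proved that the expected score is maximized by the \emph{greedy} strategy, which always names a type with the largest number of remaining cards. We write $T_{n,m}$ for the greedy score and $S_{n,m}=\E T_{n,m}$ for its mean. How large is the score when nothing is assumed about the relative size of $m$ and $n$?

\subsection{Results}
Let $H_m=1+\dots+1/m$, and let $M_n$ and $V_n$ be the mean and the variance of the maximum of $n$ independent standard normal variables. For fixed $n$ it is shown in \cite{DG81} that
$$S_{n,m}=m+\frac\pi2M_n\sqrt m+o_n(\sqrt m).$$
For fixed $m$, He \& Ottolini \cite{HO21}, refining \cite{DGHS}, proved
$$S_{n,m}=H_mH_n+\sum_{j=1}^{m-1}\frac1j\ln\binom mj+o_m(1).$$
The first result in which both parameters grow is the following.

\begin{thm}[Ottolini \& Steinerberger \cite{OS22}]
If $m,n\to\infty$ and $(\ln n)^{3+\varepsilon}=O(m)$ for some $\varepsilon>0$, then
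$$S_{n,m}=m+\frac{\pi}{\sqrt2}\sqrt{m\ln n}+o(\sqrt{m\ln n}).$$
\end{thm}

That paper asks about the transition between the regimes, about the variance, and about a central limit theorem. All three questions were recently answered to first order.

\begin{thm}[Dey \& Manthripragada \cite{DM26}]
If $m,n\to\infty$, then
$$S_{n,m}-m=(1+o(1))\left(\ln n\,\ln\min\{m,\ln n\}+\frac\pi{\sqrt2}\sqrt{m\ln n}\right).$$
Moreover, as $n\to\infty$ and uniformly in $m$, one has $\Var T_{n,m}\sim S_{n,m}$, and the Kolmogorov distance between $(T_{n,m}-S_{n,m})/\sqrt{S_{n,m}}$ and a standard normal variable is $O((\ln\ln n)^{2/3}(\ln n)^{-1/3})$.
\end{thm}

Our main result replaces the relative error $o(1)$ by a bounded additive error and has no hypothesis on $m$ and $n$. Let
$$D(x\|p)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}.$$
For $\lambda>0$ and $0<x\leq1$, let $p_\lambda(x)$ be the solution $p\in(0,x)$ of $D(x\|p)=\lambda$, and put
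\begin{equation}\label{psi}
\Psi(\lambda)=\int_0^1\frac{1-x}{x}\ln\frac{1-p_\lambda(x)}{1-x}\,dx.
\end{equation}
This function increases from $0$ to $\pi^2/6-1$. Throughout the paper, $c$, $C$ and all implied constants are absolute unless stated otherwise.

\begin{thm}[Main Result]
For all $n\geq2$ and $m\geq1$, with $k=\min\{m,\lceil M_n^2\rceil\}$,
\begin{equation}\label{main}
\begin{split}
S_{n,m}={}&m+\frac{M_n^2}2H_m+m\,\Psi\left(\frac{M_n^2}{2m}\right)\\
&+H_k\ln M_n-\frac{(\ln k)^2}{4}-\frac{\ln k}{3}-\frac{1-V_n}{6}\ln m+O(1).
\end{split}
\end{equation}
\end{thm}

We do not identify the bounded term, so for fixed $m$ the formula of \cite{HO21} remains more precise. The behavior below, inside and above the critical window can be read off from \eqref{main}.

\begin{cor}
Let $\gamma$ be Euler's constant.
\begin{enumerate}
\item If $m\to\infty$ and $m=o(\ln n)$, then $S_{n,m}=H_m\ln n+(\pi^2/6+o(1))\,m$.
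\item If $n\to\infty$ and $m/\ln n\to\alpha\in(0,\infty)$, then
$$S_{n,m}=\ln n\ln\ln n+\big(\gamma+\ln\alpha+\alpha+\alpha\Psi(1/\alpha)+o(1)\big)\ln n.$$
\item For all $n\geq2$ and $m\geq\ln n$,
$$S_{n,m}=m+\frac\pi2M_n\sqrt m+\frac{M_n^2+V_n-1}{6}\ln m+\frac23\ln n\ln\ln n+O(\ln n).$$
\end{enumerate}
\end{cor}

For fixed $n$, part (3) turns the error $o_n(\sqrt m)$ of \cite{DG81} into a logarithmic term plus $O_n(1)$. The logarithmic term vanishes for $n=2$, in agreement with the exact formula of Blackwell \& Hodges \cite{BH57}.

Our second result shows that the mean essentially determines the whole law of the score, and gives the exact order of the error.

\begin{thm}[Poisson approximation]
There are $c,C>0$ such that, for all $n\geq2$ and $m\geq1$,
\begin{equation}\label{poisson}
\frac{c}{\ln n}\leq d_{TV}\big(T_{n,m},\Poi(S_{n,m})\big)\leq1-\frac{\Var T_{n,m}}{S_{n,m}}\leq\frac C{\ln n}.
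\end{equation}
\end{thm}

We will see that $S_{n,m}\asymp m+H_m\ln n$. By the Berry--Esseen theorem for the Poisson law, the Kolmogorov distance in the central limit theorem is therefore
$$O\left(\frac1{\ln n}+\frac1{\sqrt{m+H_m\ln n}}\right)=O\left(\frac1{\sqrt{\ln n}}\right).$$
A rate $(\ln n)^{-1/2+o(1)}$ was predicted in \cite{DM26}, and for fixed $m$ Ottolini \& Tripathi \cite{OT23} had obtained $O_m(\ln\ln n/\sqrt{\ln n})$. The uniform rate $(\ln n)^{-1/2}$ is optimal, because for bounded $m$ the score is an integer with variance $O(\ln n)$.

The function $\Psi$ has a heuristic explanation. When a fraction $p$ of the deck remains, a given type still has $j=xm$ cards with probability roughly $e^{-mD(x\|p)}$. The largest count thus drops below $j$ near $p=p_\lambda(x)$, where $\lambda\approx(\ln n)/m$. Correct guesses arrive at a rate equal to the largest count on the time scale $\ln(1/p)$. This suggests
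$$S_{n,m}\approx\sum_{j=1}^m\ln\frac1{p_\lambda(j/m)}\approx m+\lambda mH_m+m\Psi(\lambda).$$
The proof shows that the right choice is $\lambda=M_n^2/(2m)$ and computes the correction to each summand.

\section{Proof}\label{sec:mean}
\subsection{Outline}
In Section \ref{sec:ind} we write $S_{n,m}$ exactly as a sum of $m$ expected maxima of independent variables, one for each level $j$. In Section \ref{sec:level} we compare each maximum with a Gaussian one, with errors that are summable in $j$. Section \ref{sec:term} evaluates the main term, and Section \ref{sec:proof} adds everything up. The Poisson approximation is proved in Section \ref{sec:fluct}.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $Z$ be the maximum of $n$ independent standard normal variables, and write $z=M_n\geq1/\sqrt\pi$. We use the standard facts (\cite[\S28.6]{C46}, \cite[Chapter 5]{BLM})
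\begin{equation}\label{gauss}
\frac{z^2}2+\ln z=\ln n+O(1),\qquad V_n=O(z^{-2}),\qquad\P(|Z-z|>t)\leq2e^{-t^2/2}.
\end{equation}
We also use an inequality of Zubkov \& Serov \cite{ZS13}, which goes back to Alfers \& Dinges \cite{AD84}: for $1\leq j<m$, $x=j/m$ and $0<p<1$,
\begin{equation}\label{ZS}
\P(\Bin(m,p)<j)\leq\Phi\left(\sgn(x-p)\sqrt{2mD(x\|p)}\right).
\end{equation}

\subsection{Reduction to independence}\label{sec:ind}
Give each card an independent exponential clock of rate $1$, and turn the card over when its clock rings. The resulting order is uniform and independent of the sorted ringing times. Let $X_i(s)$ be the number of cards of type $i$ left at time $s$, and let $X^*(s)=\max_iX_i(s)$. The processes $X_1,\dots,X_n$ are independent.

Let $\xi_{i,j}$ be the time at which $X_i$ drops from $j$ to $j-1$, put $\xi_{i,m+1}=0$, and let $\xi_j^*=\max_i\xi_{i,j}$. The differences $\xi_{i,j}-\xi_{i,j+1}$ are independent and exponential with rate $j$. We write $\xi_j$ for $\xi_{1,j}$. Its survival function and density are
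\begin{equation}\label{law}
\bar F_j(t)=\P(\Bin(m,e^{-t})\geq j),\qquad\rho_j(t)=j\,\P(\Bin(m,e^{-t})=j).
\end{equation}
The next identity is equivalent to \cite[Lemma 2.1]{DM26}.

\begin{lemma}\label{lem:levels}
With $\mu_j=\E\xi_j^*$ we have $S_{n,m}=\sum_{j=1}^m\mu_j$. Moreover $\mu_j\geq H_n/j$, with equality for $j=m$.
\end{lemma}
\begin{proof}
At time $s$, correct guesses occur at rate $X^*(s)=\sum_j\1\{s<\xi_j^*\}$. Integrating in $s$ gives the identity. For the second claim, $\xi_j^*\geq\max_i(\xi_{i,j}-\xi_{i,j+1})$, with equality for $j=m$, and the right side has mean $H_n/j$.
\end{proof}

\subsection{A single level}\label{sec:level}
Fix $1\leq j<m$. Put
$$x=\frac jm,\qquad\sigma^2=j(1-x)\geq\frac12,\qquad\beta=\frac{1+x}3,$$
and define $Y$ by $\xi_j=\ln(1/x)+(1-x)Y$. By \eqref{law} and Stirling's formula, $Y$ has density
\begin{equation}\label{dens}
g(t)=\frac{K\sigma}{\sqrt{2\pi}}e^{-\sigma^2\Lambda(t)},\qquad\Lambda(t)=\frac{D(x\|xe^{-(1-x)t})}{x(1-x)},\qquad t>\frac{\ln x}{1-x},
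\end{equation}
where $\ln K=O(1/j+1/(m-j))=O(\sigma^{-2})$. Differentiating gives
\begin{equation}\label{Lambda}
\Lambda'=\frac s{1+s},\qquad\Lambda''=\frac{1+(1-x)s}{(1+s)^2},\qquad s=\frac{e^{(1-x)t}-1}{1-x}\geq t.
\end{equation}
Thus $\Lambda$ is convex, vanishes at $0$ and tends to infinity at both ends of its domain. Let $v$ be the increasing function on $\mathbb R$ defined by $\Lambda(v(\eta))=\eta^2/2$. This is the change of variables used by Temme \cite{T92} to invert the incomplete beta function. We need error bounds that are uniform in all the parameters.

\begin{lemma}\label{lem:v}
There is $\eta_0>0$ such that the following hold uniformly in $x\in(0,1)$.
\begin{enumerate}
\item[(a)] For all $\eta$ we have $v(\eta)\geq\eta$, $0<v'(\eta)\leq1+\eta_+$ and $v'(\eta)=1+\beta\eta+O(\eta^2)$. For $\eta\geq0$ we have $v(\eta)\geq\eta^2/2$.
\item[(b)] For $\eta\geq0$ and $h\in\mathbb R$, the remainder $v(\eta+h)-v(\eta)-v'(\eta)h$ is $O(h^2)$. If $\eta\leq\eta_0$, it equals $\beta h^2/2+O(\eta h^2+|h|^3)$.
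\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Lambda}, $\Lambda$ is analytic in $|t|\leq1/2$, uniformly in $x\in[0,1]$, with $\Lambda''(0)=1$ and $\Lambda'''(0)=-3\beta$. By the inverse function theorem, $v'''$ is uniformly bounded on some interval $[-2\eta_0,2\eta_0]$, and $v(0)=0$, $v'(0)=1$, $v''(0)=\beta$. For $\eta\neq0$ we have $v'=\eta/\Lambda'(v)$.

For $t<0$ we have $\Lambda''\geq1$, hence $(\Lambda')^2\geq2\Lambda$. So $v'\leq1$ and $v\geq\eta$ for $\eta<0$. For $t>0$ we have $\Lambda'\leq1$ and $\Lambda''\leq1$. So for $\eta>0$ we get $v\geq\max\{\eta,\eta^2/2\}$ and $v'\leq\eta(1+1/v)\leq1+\eta$. This proves (a).

For $\eta\geq2\eta_0$, the derivative $\Lambda'(v)$ is bounded below and $\eta^2\Lambda''(v)\leq2v/(1+v)\leq2$. Therefore
$$v''=\frac1{\Lambda'(v)}-\frac{\eta^2\Lambda''(v)}{\Lambda'(v)^3}$$
is bounded there. Taylor's formula now gives the first claim of (b) when $\eta+h\geq-2\eta_0$. Otherwise $|h|\geq\eta+2\eta_0$, and each of the three terms is $O(h^2)$ by (a). The second claim is Taylor's formula if $|\eta+h|\leq2\eta_0$. If not, then $|h|\geq\eta_0$ and it follows from the first claim.
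\end{proof}

Define the quantile function $q$ by $\P(Y\leq q(y))=\Phi(y)$. The maximum of $n$ independent copies of $Y$ then has the law of $q(Z)$. Put
$$\epsilon(y)=\sigma^2\big(q(y)-v(y/\sigma)\big).$$
Inequality \eqref{ZS} says exactly that $\epsilon\geq0$.

\begin{lemma}\label{lem:quantile}
For every fixed $\kappa>0$,
\begin{align}
\epsilon(y)&=\ln\frac y\sigma+O_\kappa\left(\frac\sigma y+\frac1{\sigma^2}\right)&&\text{for }y\geq\kappa\sigma,\label{far}\\
\epsilon(y)&=\beta+O\left(\frac{1+|y|+y_-^3}{\sigma}\right)&&\text{for all }y\in\mathbb R.\label{near}
\end{align}
\end{lemma}
\begin{proof}
Let $t_0=v(y/\sigma)\geq y^2/(2\sigma^2)$. On $[t,\infty)$, with $t>0$, the derivative $\Lambda'$ lies between $t/(1+t)$ and $1$. Hence
\begin{equation}\label{hazard}
\frac{\sigma^2}{1+1/t}\leq\frac{g(t)}{\P(Y>t)}\leq\sigma^2.
\end{equation}
We have $g(t_0)=K\sigma\varphi(y)$ and $1-\Phi(y)=e^{O(y^{-2})}\varphi(y)/y$. It follows that
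$$\int_{t_0}^{q(y)}\frac{g(t)}{\P(Y>t)}\,dt=\ln\frac{\P(Y>t_0)}{1-\Phi(y)}=\ln\frac y\sigma+O_\kappa\left(\frac{\sigma^2}{y^2}+\frac1{\sigma^2}\right).$$
By \eqref{hazard}, $\epsilon(y)$ equals this integral times $1+O(\sigma^2/y^2)$. This proves \eqref{far}.

Now let $R=\sigma v^{-1}(Y)$. By \eqref{dens} and Lemma \ref{lem:v}(a), its density is
$$K\varphi(r)v'(r/\sigma)=\varphi(r)\left(1+\frac{\beta r}\sigma+O\left(\frac{1+r^2}{\sigma^2}\right)\right).$$
Integrating over $(r,\infty)$ if $r\geq0$, and over $(-\infty,r)$ if $r<0$, gives
$$\P(R\leq r)=\Phi(r)-\frac\beta\sigma\varphi(r)+O\left(\frac{1+|r|}{\sigma^2}\varphi(r)\right).$$
Consequently, for $1+|y|\leq\sigma$ and $|\delta|\leq2/\sigma$,
$$\P(R\leq y+\delta)-\Phi(y)=\varphi(y)\left(\delta-\frac\beta\sigma+O\left(\frac{1+|y|}{\sigma^2}\right)\right).$$
Let $A\geq1$ exceed the last implied constant. If $1+|y|\leq\sigma/A$, the left side changes sign between the two values $\delta=\beta/\sigma\pm A(1+|y|)/\sigma^2$. So $q(y)=v((y+\delta)/\sigma)$ for some $\delta$ between them, and \eqref{near} follows from the mean value theorem and Lemma \ref{lem:v}(a).

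Suppose instead that $1+|y|>\sigma/A$. If $y\geq\sigma/(2A)$, then \eqref{near} follows from \eqref{far}. Otherwise $\sigma\leq2A(1+y_-)$. In that case $q(y)\leq q(\sigma)=O(1)$ by \eqref{far}, and $v(y/\sigma)\geq-y_-/\sigma$. Thus $0\leq\epsilon(y)\lesssim\sigma^2+\sigma y_-\lesssim(1+y_-)^3/\sigma$, which is again \eqref{near}.
\end{proof}

From now on $\lambda=z^2/(2m)$. For $1\leq j\leq m$ define $\epsilon_j$ by
\begin{equation}\label{epsj}
\mu_j=\ln\frac1{p_\lambda(j/m)}+\frac{\epsilon_j}j.
\end{equation}

\begin{lemma}\label{lem:average}
We have $\epsilon_m=\ln z+O(1)$, and for $j<m$
$$\epsilon_j=\begin{cases}\beta(1+V_n/2)+O(z/\sigma)&\text{if }z\leq\eta_0\sigma,\\ \ln(z/\sigma)+O(\sigma/z+\sigma^{-2})&\text{if }z>\eta_0\sigma.\end{cases}$$
\end{lemma}
\begin{proof}
Since $p_\lambda(1)=e^{-\lambda}$, Lemma \ref{lem:levels} gives $\epsilon_m=H_n-z^2/2$, and \eqref{gauss} applies. For $j<m$ we have $\ln(x/p_\lambda(x))=(1-x)v(z/\sigma)$, so that
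$$\epsilon_j=\E\,\epsilon(Z)+\sigma^2\,\E\big[v(Z/\sigma)-v(z/\sigma)\big].$$
We apply Lemma \ref{lem:v}(b) with $\eta=z/\sigma$ and $h=(Z-z)/\sigma$. The linear term has mean zero, and the central moments of $Z$ are bounded by \eqref{gauss}.

If $z\leq\eta_0\sigma$, the second summand is $\beta V_n/2+O(z/\sigma)$. The first is $\beta+O(z/\sigma)$ by \eqref{near}.

If $z>\eta_0\sigma$, the second summand is $O(V_n)=O(\sigma^{-2})$. On the event $|Z-z|\leq z/2$, estimate \eqref{far} gives
$$\epsilon(Z)-\ln\frac z\sigma=O\left(\frac{|Z-z|+\sigma}z+\frac1{\sigma^2}\right).$$
Off this event the same difference is $O(z+|Z|^3)$ by \eqref{near}. By Cauchy--Schwarz and \eqref{gauss}, this contributes $O(z^3e^{-z^2/16})=O(\sigma/z)$ to the mean.
\end{proof}

\subsection{The main term}\label{sec:term}
For $p<x$, put
\begin{equation}\label{theta}
\theta=\ln\frac{x(1-p)}{p(1-x)}>0,\qquad\psi(\theta)=\theta-1+e^{-\theta}.
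\end{equation}
Then
\begin{equation}\label{Dpsi}
D(x\|p)=x\theta+\ln(1-x+xe^{-\theta})\leq x\psi(\theta).
\end{equation}

\begin{lemma}\label{lem:main}
For all $\lambda>0$ and $m\geq1$,
$$\sum_{j=1}^m\ln\frac1{p_\lambda(j/m)}=m+\lambda mH_m+m\Psi(\lambda)-\frac12\ln m+O(1).$$
Moreover $0\leq\pi^2/6-1-\Psi(\lambda)\leq e^{-\lambda}$, and for $\lambda\leq1$
\begin{equation}\label{smalllambda}
\Psi(\lambda)=\frac\pi{\sqrt2}\sqrt\lambda-\frac23\lambda\ln\frac1\lambda+O(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Write $p=p_\lambda(x)$, and let $\omega(x)$ be the integrand in \eqref{psi}, with $\omega(1)=0$. Then $0\leq\omega\leq1$, and the equation $D(x\|p)=\lambda$ reads
\begin{equation}\label{omega}
\ln\frac1p=\ln\frac1x+\frac\lambda x+\omega(x).
\end{equation}
Implicit differentiation gives $xp'/p=\theta/(1-e^{-\theta})$. By \eqref{Dpsi},
$$x\omega'(x)=1-\frac\theta{1-e^{-\theta}}+\frac\lambda x\leq e^{-\theta}\left(1-\frac\theta{1-e^{-\theta}}\right)\leq0.$$
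So $\omega$ is monotone and $\sum_j\omega(j/m)=m\Psi(\lambda)+O(1)$. The first claim follows by summing \eqref{omega} and using Stirling's formula.

By \eqref{omega} we have $p\leq xe^{-\lambda}$. Hence
$$\frac{\pi^2}6-1-\Psi(\lambda)=\int_0^1\frac{1-x}x\ln\frac1{1-p}\,dx\leq\int_0^1\frac px\,dx\leq e^{-\lambda}.$$

For \eqref{smalllambda} we may assume $\lambda<1/2$. With $\eta^2=2\lambda/(x(1-x))$ we have $\omega=(1-x)(v(\eta)-\eta^2/2)$. Lemma \ref{lem:v}(b), applied at the point $0$, gives
$$\omega(x)=\sqrt{\frac{2\lambda(1-x)}x}-\frac{(2-x)\lambda}{3x}+O\left(\frac{\lambda^{3/2}}{x^{3/2}(1-x)^{1/2}}\right).$$
We integrate this over $[\lambda,1-\lambda]$ and use $0\leq\omega\leq1$ elsewhere.
\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}
\begin{proof}
Let $\bar\epsilon_j=\frac12\ln(z^2/j)$ for $j\leq z^2$, and $\bar\epsilon_j=(2+V_n)/6$ for $j>z^2$. Recall that $\sigma^2=j(1-j/m)$, and note that both cases of Lemma \ref{lem:average} give $\epsilon_j=O(1)$ when $\sigma\asymp z$. That lemma therefore yields
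$$|\epsilon_j-\bar\epsilon_j|\lesssim\begin{cases}\dfrac jm+\dfrac1j+\min\left\{\dfrac{\sqrt j}z,\dfrac z{\sqrt j}\right\}&\text{if }j\leq m/2,\\[3mm]1+\ln\dfrac m{m-j+1}&\text{if }m/2<j\leq m.\end{cases}$$
After division by $j$, these bounds have bounded sum. Hence
\begin{align*}
\sum_{j=1}^m\frac{\epsilon_j}j&=\sum_{j=1}^k\frac1{2j}\ln\frac{z^2}j+\frac{2+V_n}6\ln\frac mk+O(1)\\
&=H_k\ln z-\frac{(\ln k)^2}4-\frac{\ln k}3+\frac{2+V_n}6\ln m+O(1),
\end{align*}
where we used $V_n\ln k=O(1)$. Combining this with Lemma \ref{lem:levels}, \eqref{epsj} and Lemma \ref{lem:main} proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of the Corollary]
In case (1) we have $k=m$ and $\lambda\to\infty$. By \eqref{gauss}, $H_m(z^2/2+\ln z)=H_m\ln n+O(H_m)$, and the claim follows. In case (2) we have $\lambda\to1/\alpha$ and $z^2/2=\ln n+O(\ln\ln n)$, while the second line of \eqref{main} is $O((\ln\ln n)^2)$. In case (3) we have $\lambda\leq1$, since $z^2\leq2\ln n$. The terms of \eqref{main} involving $k$ are $O(\ln n)$, and we insert \eqref{smalllambda}.
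\end{proof}

We also record that
\begin{equation}\label{order}
S_{n,m}\asymp m+H_m\ln n.
\end{equation}
The upper bound follows from \eqref{main}. The lower bound follows from $S_{n,m}\geq m$ and Lemma \ref{lem:levels}.

\section{Fluctuations}\label{sec:fluct}
\subsection{Outline}
In Section \ref{sec:remove} we show that removing one card from the deck lowers the score by $0$ or $1$, in a suitable coupling. This implies that the error in the Stein--Chen identity is given by a nonnegative measure. That such a sign condition yields a Poisson bound in terms of mean and variance is a known principle; see \cite{BHJ,DLU}. The mass of the measure depends on how long the leading type stays in the lead, which we estimate in Section \ref{sec:lead}. Section \ref{sec:poissonproof} concludes.

\subsection{Removing a card}\label{sec:remove}
Consider a general deck $\mathbf a=(a_1,\dots,a_n)$ with $a_i$ cards of type $i$. A \emph{greedy rule} may break ties using the past and any randomness independent of the order of the cards. All greedy rules give a score with the same law, by induction on the size of the deck and the symmetry between tied types (compare \cite{OT23}). We write $T(\mathbf a)$ for a variable with this law and $S(\mathbf a)$ for its mean. We say that type $i$ \emph{wins level $j$} if at some moment it is the only type with at least $j$ cards left.

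\begin{lemma}\label{lem:remove}
Mark a card of type $i$, and use a greedy rule that names $i$ only when it is the unique most frequent type. Let $T$ be the score and let $\chi$ indicate that the marked card is guessed correctly. Then $T-\chi$ has the law of $T(\mathbf a-e_i)$. For every function $\phi$,
\begin{equation}\label{hi}
h_i(\phi):=\E[\chi\,\phi(T)]=\frac1{a_i}\sum_{j=1}^{a_i}\E\big[\1\{i\text{ wins level }j\}\,\phi(T)\big].
\end{equation}
The number $\delta_i:=h_i(1)=S(\mathbf a)-S(\mathbf a-e_i)$ is largest when $a_i$ is largest.
\end{lemma}
\begin{proof}
The rule always names a type that is most frequent among the \emph{unmarked} cards, because it names $i$ only when $i$ leads by at least one card. The position of the marked card is independent of the order of the others. So $T-\chi$ is the score of a greedy rule on the deck $\mathbf a-e_i$.

The card that takes the count of type $i$ from $j$ to $j-1$ is guessed correctly exactly when $i$ wins level $j$. The marked card is equally likely to be any of these $a_i$ cards, independently of the sequence of types. This proves \eqref{hi}.

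Finally, conditioning on the clock of the marked card gives
$$\delta_i=\int_0^1\P\Big(\Bin(a_i-1,p)\geq\max_{l\neq i}\Bin(a_l,p)\Big)\,dp,$$
with independent binomials. The last claim follows because $\Bin(a,p)$ is stochastically increasing in $a$.
\end{proof}

We return to the balanced deck and abbreviate $T=T_{n,m}$ and $S=S_{n,m}$. Ties are now broken in favor of the smallest index. Let $I=I(s)$ be the guess at time $s$ and $N(s)$ the score up to time $s$. Write $\Delta f(t)=f(t+1)-f(t)$.

\begin{lemma}\label{lem:stein}
There is a nonnegative measure $\nu$ on the positive integers such that, for all $f$,
\begin{equation}\label{stein}
\E[Sf(T+1)-Tf(T)]=\nu(\Delta f).
\end{equation}
For $\phi\geq0$, put $\phi_s=\phi(N(s)+\cdot\,)$. Then
\begin{equation}\label{nubounds}
0\leq\nu(\phi)-\E\int_0^\infty X^*(s)\,h_I(\phi_s)\,ds\leq\E\int_0^\infty X^*(s)\,\delta_I\,\phi_s(T'_s+1)\,ds.
\end{equation}
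Here $h_I$ and $\delta_I$ refer to the deck $X(s)$, and $T'_s$ has the law of $T(X(s)-e_I)$ given the past.
\end{lemma}
\begin{proof}
Let $\mathcal D(\mathbf a,f)$ be the left side of \eqref{stein} for a deck $\mathbf a$, and let $I$ be the first guess. For $a_i\geq1$ write $\pi_i=a_i/\sum_la_l$ and $T_i=T(\mathbf a-e_i)$. Put
$$f_i=f(\,\cdot+\1_{i=I}),\qquad g_i=\E f_i(T_i+1),\qquad g=\E f(T(\mathbf a)+1).$$
Conditioning on the first card gives $g=\sum_i\pi_ig_i$ and $S(\mathbf a)=\pi_I+\sum_i\pi_i\E T_i$, as well as
$$\E[T(\mathbf a)f(T(\mathbf a))]=\pi_I\E f(T_I+1)+\sum_i\pi_i\E[T_if_i(T_i)].$$
By Lemma \ref{lem:remove}, $g-\E f(T_i+1)=h_i(\Delta f)$. Therefore
$$\mathcal D(\mathbf a,f)=\sum_i\pi_i\mathcal D(\mathbf a-e_i,f_i)+\pi_Ih_I(\Delta f)+\sum_i\pi_i(g-g_i)\,\E T_i.$$
Since $\sum_i\pi_i(g-g_i)=0$, we may replace $\E T_i$ by $\E T_i-\E T_I=\delta_I-\delta_i$ in the last sum. That sum then equals $\sum_i\pi_i(\delta_I-\delta_i)h_i(\Delta f)$.

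We iterate along the game. The expected holding time in the state $\mathbf a$ is $1/\sum_la_l$, so \eqref{stein} holds with
$$\nu(\phi)=\E\int_0^\infty\Big(X^*(s)h_I(\phi_s)+\sum_iX_i(s)(\delta_I-\delta_i)h_i(\phi_s)\Big)\,ds.$$
This measure is nonnegative because $\delta_i\leq\delta_I$. Finally, the identity $g=\sum_i\pi_ig_i$ says that $\sum_ia_ih_i(\phi)=a_I\E\phi(T_I+1)$ for $\phi=\Delta f$, and hence for every $\phi$. Bounding $\delta_I-\delta_i$ by $\delta_I$ gives \eqref{nubounds}.
\end{proof}

Let $W_j$ be the winner of level $j$, so that $\xi_j^*=\xi_{W_j,j}$. In the rest of the paper $k$ denotes a level. For $j\leq k$ put
$$B_{jk}=\int_0^\infty\P\big(X^*(s)=k,\ I(s)=W_j\big)\,ds,\qquad B=\sum_{j\leq k}B_{jk}.$$
Take $f(t)=t$ in \eqref{stein} and $\phi=1$ in \eqref{nubounds}. By \eqref{hi}, the total mass of $\nu$ satisfies
\begin{equation}\label{mass}
B\leq\nu(1)=S-\Var T\leq2B.
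\end{equation}

\subsection{The duration of a lead}\label{sec:lead}
We first bound the probability that one type is extreme at two different levels. The variables $u_j=\bar F_j(\xi_j)$ are uniform on $[0,1]$.

\begin{lemma}\label{lem:two}
For $j\leq k$ and $u>0$ we have $\P(u_j\leq u,\ u_k\leq u)\leq Cu^{1+(k-j)/(32k)}$.
\end{lemma}
\begin{proof}
We may assume that $d=k-j\geq1$ and $u<1/2$. The variables $U_j=e^{-\xi_j}$ are the order statistics of $m$ independent uniform variables. Choose $p$ with $\P(U_j\leq p)=u$, so that $\{u_j\leq u\}=\{U_j\leq p\}$. By \eqref{ZS} we have $p<x=j/m$. With $\theta$ as in \eqref{theta}, inequalities \eqref{ZS} and \eqref{Dpsi} give
\begin{equation}\label{ulower}
u\geq1-\Phi\big(\sqrt{2j\psi(\theta)}\big)\geq ce^{-2j\psi(\theta)}.
\end{equation}

Let $Q=U_k/U_j-1$ and $y=(d/j)e^{\theta/2}$. We will show that $Q>y$ is unlikely given $u_k\leq u$, and that $Q\leq y$ is unlikely given $u_j\leq u$.

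The variable $Q$ is independent of $U_k$. It has the law of $\Gamma_d/\Gamma_j$, a ratio of independent gamma variables with shapes $d$ and $j$. By Chernoff's bound,
$$\P(Q>y)\leq\P(\Gamma_d>de^{\theta/4})+\P(\Gamma_j<je^{-\theta/4})\leq2e^{-\min\{d,j\}\psi(\theta/4)}.$$
Given $U_j=p'\leq p$, the $m-j$ larger points are independent and uniform on $(p',1)$. The event $Q\leq y$ requires at least $d$ of them to lie below $p'(1+y)$. Their number is binomial with mean at most $(m-j)py/(1-p)=de^{-\theta/2}$. So this event has conditional probability at most $e^{-d\psi(\theta/2)}$. Altogether,
$$\P(u_j\leq u,\ u_k\leq u)\leq3u\,e^{-\min\{d,j\}\psi(\theta/4)}.$$
Now $\min\{d,j\}\geq jd/k$, and $\psi(\theta/4)\geq\psi(\theta)/16$ because $\psi(\theta)/\theta^2$ decreases. The claim follows from \eqref{ulower}.
\end{proof}

\begin{lemma}\label{lem:upper}
For $j\leq k$ we have $B_{jk}\leq\dfrac Ck\,n^{-(k-j)/(96k)}$. In particular, $B\lesssim H_m+m/\ln n$.
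\end{lemma}
\begin{proof}
Let $\zeta=(k-j)/(32k)$ and $b=(1+\zeta)/(2+\zeta)\in[1/2,3/4]$. For $s,t>0$, the probability of $\{u_k\leq s,\ u_j\leq t\}$ is at most $\min\{s,t\}$, and by Lemma \ref{lem:two} at most $C\max\{s,t\}^{1+\zeta}$. A weighted geometric mean of the two bounds gives
\begin{equation}\label{joint}
\P(u_k\leq s,\ u_j\leq t)\leq C(st)^b.
\end{equation}

We have $X^*(s)=k$ and $I(s)=i$ exactly when $\tau\leq s<\xi_{i,k}$, where
$$\tau=\max\Big\{\max_{l<i}\xi_{l,k},\ \max_{l\geq i}\xi_{l,k+1}\Big\}.$$
On the event $\xi_{i,k}>\tau$, the overshoot $\xi_{i,k}-\tau$ is exponential with rate $k$. It is independent of $\tau$, of the other types and of $\xi_{i,j}-\xi_{i,k}$. Size-biasing an exponential variable amounts to adding an independent copy. Hence, with an independent standard exponential variable $E$, the contribution of type $i$ to $B_{jk}$ is
$$\E\big[(\xi_{i,k}-\tau)_+\1\{W_j=i\}\big]=\frac1k\,\P\Big(\xi_{i,k}>\tau,\ \xi_{i,j}+\frac Ek>\max_{l\neq i}\xi_{l,j}\Big).$$

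By \eqref{law}, the hazard rate of $\xi_j$ is at most $j\leq k$, so $\bar F_j(t+E/k)\geq e^{-E}\bar F_j(t)$. The last event therefore implies $\bar F_k(\xi_{i,k})\leq A_1$ and $\bar F_j(\xi_{i,j})\leq e^EA_2$, where
$$A_1=\min_{l<i}\bar F_k(\xi_{l,k}),\qquad A_2=\min_{l\neq i}\bar F_j(\xi_{l,j}),$$
and $A_1=1$ if $i=1$. These are minima of $i-1$ and $n-1$ independent uniform variables, so $\E A_1^2\leq2/i^2$ and $\E A_2^2\leq2/n^2$. They are independent of type $i$ and of $E$. By \eqref{joint} and the Cauchy--Schwarz and Jensen inequalities, the probability is at most
$$C\,\E e^{bE}\,\E(A_1A_2)^b\lesssim(in)^{-b}.$$
Summing over $i$ gives $kB_{jk}\lesssim n^{1-2b}\leq n^{-\zeta/3}$. Summing the geometric series in $j$ gives $\sum_jB_{jk}\lesssim1/k+1/\ln n$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $B\gtrsim H_m+m/\ln n$.
\end{lemma}
\begin{proof}
Type $W_k$ is the unique leader, with exactly $k$ cards, for an exponential time of rate $k$. Thus $B_{kk}\geq1/k$ and $B\geq H_m$. This time exceeds $1/(4m)$ with probability at least $3/4$, so also
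\begin{equation}\label{Blower}
B_{jk}\geq\frac1{4m}\Big(\P(W_j=W_k)-\frac14\Big).
\end{equation}
It remains to prove $B\gtrsim m/L$, where $L=\ln n$. We may assume that $m/L$ exceeds a large constant.

Let $m/4\leq j\leq m/2$, so that $\sigma^2\asymp m$. Lemma \ref{lem:v}(a) and \eqref{near} give
\begin{equation}\label{excess}
\E\big(\xi_j^*-\ln(m/j)\big)_+\leq\E\,q(Z)_+\lesssim\sqrt{L/m}.
\end{equation}
Let $G_j$ be the gap between the two largest of $\xi_{1,j},\dots,\xi_{n,j}$. The derivative of $-\ln\rho_j$ is $(j-me^{-t})/(1-e^{-t})$. It is increasing and at most $m(t-\ln(m/j))_+$. Hence, for $h>0$,
$$\P(G_j>h)=n\int_0^\infty\rho_j(t+h)(1-\bar F_j(t))^{n-1}dt=\E\,\frac{\rho_j(\xi_j^*+h)}{\rho_j(\xi_j^*)}\geq1-mh\big(h+C\sqrt{L/m}\big).$$
Take $h=\kappa/\sqrt{mL}$ with a small absolute constant $\kappa>0$. Then $\P(G_j\leq h)\leq1/8$.

Let $r_l=\mu_l-\E\xi_l\geq0$. For $k>j$, the increments $\xi_{i,j}-\xi_{i,k}$ are independent of $W_k$. Therefore
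$$\E\big[\xi_j^*-\xi_{W_k,j}\big]=r_j-r_k.$$
The variable on the left is nonnegative, so $r_l$ decreases in $l$. It is at least $G_j$ when $W_j\neq W_k$, so Markov's inequality gives
$$\P(W_j\neq W_k)\leq\frac18+\frac{r_j-r_k}h.$$
Fix $1\leq d\leq m/2$ and take $k=j+d$. The sum of $r_j-r_{j+d}$ over $m/4\leq j\leq m/2$ telescopes and is at most $d\,r_{\lceil m/4\rceil}$. This is $O(d\sqrt{L/m})$, by \eqref{excess} and $\E\xi_j\geq\ln(m/j)$.

The average of $\P(W_j\neq W_{j+d})$ over these $j$ is thus at most $1/8+O(dL/m)$. For $d\leq cm/L$ it is at most $1/4$, and then $\sum_jB_{j,j+d}\gtrsim1$ by \eqref{Blower}. Summing over $d$ completes the proof.
\end{proof}

\subsection{Proof of the Poisson approximation}\label{sec:poissonproof}
\begin{proof}
By \eqref{order}, \eqref{mass} and Lemmas \ref{lem:upper} and \ref{lem:lower},
\begin{equation}\label{deficit}
\nu(1)=S-\Var T\asymp H_m+\frac m{\ln n}\asymp\frac S{\ln n}.
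\end{equation}
For every set $\mathcal A$ of nonnegative integers, the Stein--Chen equation
$$Sf(t+1)-tf(t)=\1_{\mathcal A}(t)-\P(\Poi(S)\in\mathcal A)$$
has a solution with $|\Delta f|\leq1/S$ \cite[Lemma 1.1.1]{BHJ}. Since $\nu\geq0$, identity \eqref{stein} gives $d_{TV}(T,\Poi(S))\leq\nu(1)/S$. This proves the last two inequalities in \eqref{poisson}.

For the first inequality we show that $\nu$ is concentrated near $S$. With $\phi(t)=|t-S|$, we claim that
\begin{equation}\label{conc}
\nu(\phi)\lesssim\sqrt S\,\nu(1).
\end{equation}
As in \cite{OT23}, we split the game according to the number of tied leaders. Say that it is in state $(k,w)$ if $X^*=k$ and exactly $w$ types have $k$ cards. This state is entered at most once, at a stopping time $\tau_{k,w}$, and is left at rate $kw$. For $j\leq k$ and $t>0$, let $\mathcal E$ be the event that at time $s=\tau_{k,w}+t$ the game is in state $(k,w)$ and $I(s)=W_j$. Write $P_{jk}(w,t)=\P(\mathcal E)$. By the symmetry between tied types,
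$$P_{jk}(w,t)\leq\frac{e^{-kwt}}w,\qquad\sum_w\int_0^\infty P_{jk}(w,t)\,dt=B_{jk}.$$

We expand both integrals in \eqref{nubounds} using \eqref{hi} and split them according to $j,k,w,t$. The first integral contributes $\E[\1_{\mathcal E}|\tilde T-S|]$. Here $\tilde T$ is the total score of the greedy rule that, from time $s$ on, gives the type $I(s)$ the lowest priority in ties. By Lemma \ref{lem:remove}, the second integral contributes at most $\E[\1_{\mathcal E}(1+\E[|T-S|\mid\mathcal F_s])]$, where $\mathcal F_s$ is the history up to time $s$. Both $T$ and $\tilde T$ have mean $S\geq1$ and variance at most $S$. By Cauchy--Schwarz, the two contributions add up to at most $3\sqrt{S\,P_{jk}(w,t)}$.

H\"older's inequality and Lemma \ref{lem:upper} give
$$\sum_w\int_0^\infty P_{jk}^{1/2}\,dt\leq B_{jk}^{1/4}\Big(\sum_w\int_0^\infty P_{jk}^{1/3}\,dt\Big)^{3/4}\lesssim B_{jk}^{1/4}k^{-3/4}\lesssim\frac1k\,n^{-(k-j)/(384k)}.$$
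The sum of the right side over $j\leq k\leq m$ is $O(H_m+m/\ln n)$. By \eqref{deficit}, this proves \eqref{conc}.

We finish with a test function in the manner of Barbour \& Hall \cite{BH84}. For a large constant $A\geq1$, let $f(t)=u/(1+u^2)$, where $u=(t-S)/(A\sqrt S)$. The derivative of $u/(1+u^2)$ is at least $1-2|u|$ and at most $1$ in absolute value. By \eqref{conc}, if $A$ is large enough,
$$\nu(\Delta f)\geq\frac1{A\sqrt S}\left(\nu(1)-\frac{2\nu(\phi+1)}{A\sqrt S}\right)\geq\frac{\nu(1)}{2A\sqrt S}.$$
The function $Sf(t+1)-tf(t)=S\Delta f(t)-(t-S)f(t)$ is bounded by $2A\sqrt S$ in absolute value, and it has mean zero under $\Poi(S)$. So \eqref{stein} gives $\nu(\Delta f)\leq4A\sqrt S\,d_{TV}(T,\Poi(S))$. We conclude that
$$d_{TV}(T,\Poi(S))\geq\frac{\nu(1)}{8A^2S}\gtrsim\frac1{\ln n}.\qedhere$$
\end{proof}

\end{document}
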